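\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Hartogs' extension theorem]{Hartogs' extension theorem on pseudoconvex complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a connected noncompact normal complex space of dimension $n\geq 2$ with an exhaustion function which, outside a compact set, is locally a maximum of plurisubharmonic and $(n-1)$-convex functions. We show that Hartogs' extension theorem holds on $X$ if and only if $X$ has no proper holomorphic map onto a Riemann surface. A similar alternative holds for every relatively compact locally Stein domain which is not Zariski open. No K\"ahler metric and no regularity of the boundary are needed.
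\end{abstract}

\maketitle

\section{Introduction}

A connected noncompact normal complex space $X$ of dimension $n\geq2$ has the \emph{Hartogs property} if, for every domain $D\subset X$ and every compact $K\subset D$ with $D\setminus K$ connected, each $f\in\OO(D\setminus K)$ extends holomorphically to $D$. The extension is then unique. Ehrenpreis \cite{Eh} derived this property for $\C^n$ from the $\dq$-equation with compact support, and Andreotti and Hill \cite{AH} obtained it for $(n-1)$-complete manifolds. Merker and Porten \cite{MP} proved it for $(n-1)$-complete normal spaces. Ruppenthal \cite{Ru} gave a $\dq$-proof on a resolution of singularities, which also covers cohomologically $(n-1)$-complete spaces \cite{CR}. By an argument of Andreotti and Hill, finite dimension of $H^1_{cpt}(X,\OO)$ can replace its vanishing; see \cite{Fk1}.

Without strict convexity there is an obstruction. If $p$ maps $X$ properly and with connected fibres onto a Riemann surface, and $t$ is a local coordinate there, then $1/(t\circ p)$ does not extend across the fibre over $t=0$. Napier and Ramachandran \cite{NR} showed that a weakly $1$-complete \emph{K\"ahler} manifold with one end either has such a map or satisfies $H^1_{cpt}(X,\OO)=0$. Ohsawa \cite{Oh} proved Hartogs extension on relatively compact pseudoconvex domains in \emph{K\"ahler} manifolds whose boundary is of class $C^2$ and not Levi flat. For complements of divisors in compact K\"ahler or projective manifolds, see \cite{Oh,Ko,Fk2}.

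We prove that the K\"ahler condition, the smoothness and the condition on the ends are all unnecessary for Hartogs extension. As usual, a function is \emph{$(n-1)$-convex} if in local embeddings it is the restriction of a $C^2$ function whose Levi form has at most $n-2$ nonpositive eigenvalues. On an $n$-dimensional manifold, this means that the Levi form has two positive eigenvalues.

\begin{thm}\label{thm:main}
Let $X$ be a connected noncompact normal complex space of dimension $n\geq2$ with a continuous exhaustion function $\varphi$. Assume that near each point outside some compact set, $\varphi$ is the maximum of finitely many continuous functions, each of which is plurisubharmonic or $(n-1)$-convex. Then $X$ has the Hartogs property if and only if there is no proper holomorphic map from $X$ onto a Riemann surface.
\end{thm}

This covers all weakly $1$-complete normal spaces. In fact, a single pseudoconvex boundary is enough. We call a domain $\Omega\subset\subset X$ \emph{admissible} if each $x\in\partial\Omega$ is of at least one of the following types:
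\begin{itemize}
\item[(a)] $U\cap\Omega$ is Stein for some neighborhood $U$ of $x$;
\item[(b)] there is an $(n-1)$-convex function $\psi$ on a neighborhood $U$ of $x$ with $\psi(x)=0$ and $\psi\leq0$ on $U\cap\Omega$.
\end{itemize}

\begin{thm}\label{thm:domain}
Let $\Omega$ be an admissible domain in a connected normal complex space $X$ of dimension $n\geq2$. If $X$ is compact, assume that $\Omega$ is not Zariski open. Then exactly one of the following holds:
\begin{itemize}
\item[(i)] $\Omega$ has the Hartogs property.
\item[(ii)] There are an open set $\widehat\Omega$ with $\Omega\subset\widehat\Omega\subset\ol\Omega$ and a proper holomorphic map $p$ with connected fibres from $\widehat\Omega$ onto an open Riemann surface, such that $p(\widehat\Omega\setminus\Omega)$ is closed and discrete.
\end{itemize}
\end{thm}

If $\Omega$ is the interior of its closure, then $\widehat\Omega=\Omega$ in (ii).

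\begin{cor}\label{cor:main}
The Hartogs property holds on:
\begin{enumerate}
\item every admissible domain with at least one boundary point of type \textup{(b)}, in particular every relatively compact pseudoconvex domain in a complex manifold whose boundary is $C^2$ and not Levi flat;
\item every connected noncompact normal space of dimension $n\geq2$ which is $(n-1)$-convex with corners.
\end{enumerate}
\end{cor}

In (2) we mean that $\varphi$ in Theorem \ref{thm:main} can be chosen with $(n-1)$-convex pieces only. This contains the theorem of \cite{MP,Ru}. The Zariski open case has to be excluded in Theorem \ref{thm:domain}, and $H^1_{cpt}$ need not vanish in Corollary \ref{cor:main}; see section \ref{sec:remarks}.

\vspace{2mm}
The proof runs as follows. As in \cite{Ru}, we work on a resolution $M\to X$, and section \ref{sec:concave} collects the local tools. Suppose that $f$ does not extend. We solve Ehrenpreis' equation for the functions $e^{kf}$ in the sense of least squares. This gives large spaces of almost holomorphic functions near $\partial\Omega$, whose growth is at most exponential in their dimension (section \ref{sec:almost}). The points where suitable members of these spaces are nearly maximal accumulate on a pseudoconcave subset of the boundary. A counting argument shows that this set has finite $(2n-2)$-dimensional measure, so it is a compact hypersurface, and that this hypersurface can be deformed into $\Omega$ (section \ref{sec:hyper}). Its deformations are the fibres of $p$ (section \ref{sec:families}). The theorems are deduced in section \ref{sec:proof}.

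\section{Pseudoconcave Sets and Proper Modifications}\label{sec:concave}

Complex spaces have countable topology, and we abbreviate plurisubharmonic to psh. We fix a resolution of singularities $\pi:M\to X$ (see \cite{BM}). By normality, the fibres of $\pi$ are connected and $\pi_*\OO_M=\OO_X$. For an admissible domain $\Omega$, put
$$\Omega':=\pi^{-1}(\Omega),\qquad E:=M\setminus\Omega'.$$
A point $x\in\partial\Omega'$ is said to have the type of $\pi(x)$. If it is of type (a), then $\Omega'$ meets small coordinate balls about $x$ in pseudoconvex sets.

A closed subset $S$ of an $n$-dimensional manifold is called \emph{pseudoconcave} if no locally defined $(n-1)$-convex function has a local maximum on $S$. The next lemma is known; see \cite{Sl} for (1) and \cite{Hi,Di} for (2).

\begin{lem}\label{lem:concave}
Let $S$ be a closed subset of a ball $Q\subset\C^n$.
\begin{enumerate}
\item If $Q\setminus S$ is pseudoconvex, then $S$ is pseudoconcave.
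\item If $S$ is pseudoconcave and has locally finite Hausdorff measure $\mathcal H^{2n-2}$, then $S$ is a complex hypersurface or empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\psi$ is $(n-1)$-convex and $\psi\leq\psi(0)=0$ on $S$ near $0\in S$. On a suitable complex $2$-plane we have $\psi\geq\re P+c|z|^2$ for $|z|\leq r$, where $c>0$ and $P$ is a nonconstant polynomial with $P(0)=0$. The curves $\{P=\varepsilon,\ |z|\leq r\}$, $\varepsilon>0$, in this plane avoid $S$ and come arbitrarily close to $0$. Their boundaries stay in a compact subset of $Q\setminus S$. This violates the maximum principle for a psh exhaustion of $Q\setminus S$.

(2) By \cite[Definition 1 and Corollary 1]{Di}, a closed set of locally finite $\mathcal H^{2n-2}$-measure is a hypersurface or empty if it has the following property: for every open $U\subset\subset Q$ and every holomorphic map $F$ from a neighborhood of $\ol U$ to $\C^{n-1}$, the set $F(S\cap U)$ avoids the unbounded component of $\C^{n-1}\setminus F(S\cap\partial U)$. If this fails, there is a point $c\notin F(S\cap\ol U)$ which is closer to $F(S\cap\ol U)$ than to $F(S\cap\partial U)$. For small $\delta>0$, the function $|F-c|^{-2}+\delta|z|^2$ then attains its maximum over $S\cap\ol U$ in $U$. Its Levi form is positive on $dF^{-1}(\C\cdot(F-c))$, which has dimension at least two. This contradicts pseudoconcavity.
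\end{proof}

\begin{lem}\label{lem:cont}
Let $Q$ be a coordinate ball and $S\subset Q$ a closed set with $Q\setminus S$ pseudoconvex. Let $t$ be a holomorphic submersion from $Q$ to a Riemann surface, and $B_0$ a domain in that surface with $S\cap t^{-1}(B_0)=\emptyset$. If $x\in S$ and $t(x)\in\partial B_0$, then $S$ contains a neighborhood of $x$ in its fibre.
\end{lem}

\begin{proof}
Use coordinates $(w,t)$ centered at $x$ on the product of $\{|w|<3\}$ and a disc. Suppose that $(w_0,0)\notin S$ and $|w_0|<1$. Let $r(t)$ be the radius of the largest ball about $w_0$ in the slice of the complement of $S$ over $t$. Then $-\log r$ is subharmonic near $0$, $r\geq2$ on $B_0$, and $r(0)<1$. This is impossible, as a plane domain is non-thin at each boundary point \cite[Section 3.8]{Ra}.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $x\in\partial\Omega$ be of type \textup{(b)}, and $U$ a neighborhood of $x$. There are a neighborhood $U'$ of $x$ and a compact set $L\subset U\setminus\ol\Omega$ such that every analytic subset $Y$ of $U$ which has dimension $\geq n-1$ everywhere and meets $U'$ also meets $L$.
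\end{lem}

\begin{proof}
Take a local embedding with $x=0$, and $c,r>0$ so small that $\psi-2c|z|^2$ is $(n-1)$-convex for $|z|\leq r$. This function has no local maximum on $Y$. Indeed, near any point of $Y$ it is strictly psh on an affine subspace of codimension $n-2$ through that point, and this subspace cuts $Y$ in positive dimension. So we may take $U'=\{|z|<r,\ \psi-2c|z|^2>-cr^2\}$ and $L=\{|z|=r,\ \psi\geq cr^2\}$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $N$ be a holomorphically convex manifold and $v_m\in C^\infty(N)$ with $\dq v_m\to0$ in $C^\infty$. Then there are $h_m\in\OO(N)$ with $v_m-h_m\to0$ locally uniformly.
\end{lem}

\begin{proof}
$H^1(N,\OO)$ is Hausdorff (use the Remmert reduction and \cite[Lemma II.1]{Pr}). So $\dq$ has closed range, and the open mapping theorem applies.
\end{proof}

The last tool is a measure estimate in the manner of Alexandrov's maximum principle.

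\begin{lem}\label{lem:proj}
There is $c_n>0$ with the following property. Let $S$ be pseudoconcave and $\sigma$ pluriharmonic near a closed ball $\ol\BB(y,r)\subset\C^n$, with $y\in S$, $\sigma(y)=0$ and $\sigma\leq1$ on $S\cap\ol\BB(y,r)$. Then the projection of
$$A:=S\cap\ol\BB(y,r)\cap\{\sigma\geq-1\}$$
to some coordinate hyperplane has Lebesgue measure at least $c_nr^{2n-2}$.
\end{lem}

\begin{proof}
Let $y=0$, $r=1$, and let $\pi_j$ omit the coordinate $z_j$. Suppose that all $\pi_j(A)$ have measure less than $c_n$. On the closed ball of radius $2$ in $\mathbb R^{2n-2}$, choose smooth functions $\rho_j>0$ with $\rho_j\geq1$ on $\pi_j(A)$ and $\int\rho_j<2c_n$. By \cite{CNS}, the equation $\det D^2P_j=\rho_j$ has a smooth convex solution with zero boundary values. The image of its gradient contains the ball of radius $\frac14\max|P_j|$ and has measure less than $2c_n$. For small $c_n$, the function $P:=8n\sum_jP_j\circ\pi_j$ therefore satisfies $-\frac12<P\leq0$.

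On $\pi_j(A)$ we have $\Delta P_j\geq2n-2$ by the inequality of the means. So the Levi form of $P_j$ has an eigenvalue $\geq\frac12$ there. Every linear complex hyperplane $H\subset\C^n$ is mapped isomorphically by some $\pi_j$, with $|\pi_j\xi|^2\geq|\xi|^2/n$ on $H$. At points of $A$, each $H$ thus contains a unit vector on which the Levi form of $P$ is at least $4$. By the minimax principle, $\sigma+P-2|z|^2$ is $(n-1)$-convex near $A$.

Let this function attain its maximum over $S\cap\ol\BB(0,1)$ at $z$. Comparison with the origin gives $\sigma(z)>2|z|^2-\frac12$. Hence $z\in A$ and $|z|<1$, which contradicts pseudoconcavity.
\end{proof}

\section{Almost Holomorphic Functions}\label{sec:almost}

In this section and the next, $\Omega$ is admissible, and we are given a noncompact domain $D\subset X$, a compact set $K\subset D\cap\Omega$ with $D\setminus K$ connected, and a function $f\in\OO(D\setminus K)$ which does \emph{not} extend to $D$. We pull $D$, $K$ and $f$ back to $M$ and keep their names. Then $D\setminus K$ and $M\setminus K$ are connected, and $f$ still does not extend. Fix $\chi\in C^\infty_{cpt}(D\cap\Omega')$ equal to $1$ near $K$.

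After multiplying $f$ by a power of $i$, we may assume that
\begin{equation}\label{eq:nopsh}
\re f\ \text{ has no psh extension to } D.
\end{equation}
Otherwise, let $\psi_j$ be a psh extension of $\re(i^jf)$. The functions $\psi_0+\psi_2$ and $\psi_1+\psi_3$ vanish outside $K$, hence everywhere by the maximum principle. So the $\psi_j$ are pluriharmonic, and the real analytic function $\psi_0+i\psi_3$ is a holomorphic extension of $f$.

Let $\mathcal P_{k,l}$ be the span of the functions $e^{jf}$, $k\leq j\leq k+l$. For $g\in\mathcal P_{k,l}$, let $[g]$ be the largest modulus of its coefficients.

Consider sequences of functions or forms on an open set, indexed by an infinite set of positive integers $k$. We call a sequence \emph{moderate} if its $L^2$ norm on each compact set is $O(e^{Ak})$ for some $A$, and \emph{negligible} if this norm is $O(e^{-Ak})$ for every $A$. We use two standard facts.

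First, if $w_k$ is moderate and $\dq w_k$ negligible, then on each relatively compact coordinate ball, $w_k$ differs by a negligible sequence from a moderate holomorphic sequence $h_k$. This follows from H\"ormander's estimate. Second, every subsequence of $k^{-1}\log|h_k|$ has a subsequence which either converges in $L^1_{loc}$ to a psh function or tends to $-\infty$ locally uniformly. Together they give:
\begin{itemize}
\item[$(*)$] On a domain, a moderate sequence with negligible $\dq$ is negligible as soon as it is negligible on a nonempty open subset.
\end{itemize}

The next lemma is a quantitative substitute for the argument of Andreotti and Hill mentioned in the introduction.

\begin{lem}\label{lem:noext}
Let $g_k\in\mathcal P_{k,l_k}$ with $l_k=o(k)$ and $[g_k]=1$. There is no moderate sequence $w_k$ on $D$ such that $\dq w_k$ is negligible on $D$ and $w_k-g_k$ is negligible on $D\setminus K$.
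\end{lem}

\begin{proof}
Write $g_k=e^{kf}P_k(e^f)$ with $\deg P_k\leq l_k$. Then $\log|P_k(e^f)|\leq o(k)$ locally uniformly. Since $e^f$ is an open map, the supremum of this function over any fixed ball is at least $-o(k)$. By Hartogs' lemma, $k^{-1}\log|g_k|\to\re f$ in $L^1_{loc}(D\setminus K)$.

Suppose that $w_k$ exists. Cover $D$ by countably many balls, with holomorphic sequences $h_k$ as above. Along a subsequence, $k^{-1}\log|h_k|$ converges on each ball to a psh function or to $-\infty$. If two holomorphic sequences differ by a negligible one, then for every $A$ the corresponding functions $\max(k^{-1}\log|h_k|,-A)$ differ by $o(1)$ locally uniformly. So the limits agree on overlaps, and they equal $\re f$ outside $K$. As $D$ is connected, they define a psh extension of $\re f$, contrary to \eqref{eq:nopsh}.
\end{proof}

If $M$ is noncompact, we fix open sets with
$$\pi^{-1}(\ol\Omega)\subset G_0\subset\subset G\subset\subset M,$$
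and put $E_0:=E\cap\ol{G_0}$ and $\|v\|_E:=\max_{E_0}|v|$.

\begin{prop}\label{prop:spaces}
Let $M$ be noncompact. There are vector spaces $W_m\subset C^\infty(G\setminus K)$ of finite dimension $d_m\to\infty$, on which $\|\cdot\|_E$ is a norm, such that uniformly for $v\in W_m$ with $\|v\|_E\leq1$:
\begin{enumerate}
\item $\dq v\to0$ in $C^\infty(G\setminus K)$ as $m\to\infty$;
\item $v\to0$ locally uniformly on $G\setminus\ol{\Omega'}$ as $m\to\infty$;
\item $\max_L|v|\leq e^{A_Ld_m}$ for each compact $L\subset G\setminus K$, with $A_L$ independent of $m$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a Hermitian metric on $M$, and extend elements of the Sobolev space $W^{1,2}_0(G)$ by zero. Since $M$ has no nonzero holomorphic function with compact support, G\aa rding's inequality and Rellich's lemma give
\begin{equation}\label{eq:poincare}
\|u\|_2\leq C\|\dq u\|_2,\qquad u\in W^{1,2}_0(G).
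\end{equation}
For $g\in\OO(D\setminus K)$, there is thus a unique $u_g\in W^{1,2}_0(G)$ which minimizes the $L^2$ norm of
$$\alpha_g:=g\,\dq\chi-\dq u_g.$$
It depends linearly on $g$, and $\|u_g\|_2\leq C\|g\,\dq\chi\|_2$. Put
$$v_g:=\chi g-u_g\ \text{ on }M\setminus K,\qquad w_g:=(1-\chi)g+u_g\ \text{ on }D.$$
Then $\dq v_g=\alpha_g$, $\dq w_g=-\alpha_g$, and $v_g+w_g=g$ on $D\setminus K$. Moreover, $\alpha_g$ solves the elliptic system $\dq\alpha=0$, $\dq^*\alpha=0$ on $G$, and $v_g$ solves the elliptic equation $\dq^*\dq v=0$ on $G\setminus K$.

We claim that there is an integer $\nu\geq1$ with
\begin{equation}\label{eq:lower}
\|\alpha_g\|_2\geq e^{-\nu k}[g]\qquad\text{for all }k\geq\nu,\ g\in\mathcal P_{k,\lfloor k/\nu\rfloor}.
\end{equation}
If not, a counterexample for each $\nu$ gives a sequence $g_k$ as in Lemma \ref{lem:noext} with $\alpha_{g_k}$ negligible. The sequences $v_{g_k}$ and $w_{g_k}$ are moderate, and $v_{g_k}=0$ outside $\ol G$. By $(*)$, $v_{g_k}=g_k-w_{g_k}$ is negligible on $D\setminus K$. This contradicts Lemma \ref{lem:noext}.

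Choose $\kappa\in C^\infty_{cpt}(G_0)$ with $0\leq\kappa\leq1$ and $\kappa=1$ near $\ol{\Omega'}$. We have $g\,\dq\chi-\dq(\kappa u_g)=\kappa\alpha_g+v_g\dq\kappa$ and $\supp\dq\kappa\subset E_0$. By minimality,
\begin{equation}\label{eq:min}
\|\alpha_g\|_2\leq\|\alpha_g\|_{L^2(G_0)}+C\|v_g\|_E.
\end{equation}
Applying \eqref{eq:poincare} to $(1-\kappa)u_g$, we also get
\begin{equation}\label{eq:outer}
\|v_g\|_{L^2(G\setminus\ol{\Omega'})}\leq C\big(\|\alpha_g\|_2+\|v_g\|_E\big).
\end{equation}

Exhaust $G$ and $G\setminus\ol{\Omega'}$ by compact sets $L_m$ and $L_m'$. On the $L^2$ solutions of an elliptic system, restriction to $C^m$ of a compact subset is a compact operator. It therefore has arbitrarily small norm on a suitable subspace of finite codimension. So for each $m$, a finite number $b_m$ of linear conditions on $g\in\OO(D\setminus K)$ ensures that
\begin{gather*}
\|\alpha_g\|_{L^2(G_0)}\leq\tfrac12\|\alpha_g\|_2,\qquad
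\|\alpha_g\|_{C^m(L_m)}\leq\tfrac1m\|\alpha_g\|_2,\\
\max_{L_m'}|v_g|\leq\tfrac1m\|v_g\|_{L^2(G\setminus\ol{\Omega'})}.
\end{gather*}
Choose $k\geq2\nu(b_m+m)$, and let $W_m$ consist of the $v_g$ for those $g\in\mathcal P_{k,\lfloor k/\nu\rfloor}$ which satisfy these conditions. For such $g$, \eqref{eq:lower} and \eqref{eq:min} give
$$e^{-\nu k}[g]\leq\|\alpha_g\|_2\leq C\|v_g\|_E,$$
with $C$ independent of $m$. Hence $g\mapsto v_g$ is injective, $\|\cdot\|_E$ is a norm on $W_m$, and $d_m\geq k/2\nu\geq m$. Assertions (1) and (2) follow from the conditions imposed and \eqref{eq:outer}. Interior estimates give $\max_L|v_g|\leq e^{Ak}[g]$ with $A=A(L)$, and this proves (3).
\end{proof}

\section{Compact Hypersurfaces in the Boundary}\label{sec:hyper}

Let $\CC$ be the Barlet space of nonzero compact effective $(n-1)$-cycles in $M$. We use the following facts from \cite{Ba,Li}. The space $\CC$ is a reduced complex space. Its graph in $\CC\times M$ is analytic and proper over $\CC$. The volume of a cycle with respect to a Hermitian metric is continuous on $\CC$. The cycles with volume at most $c$ and support in a given compact set form a compact set.

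In particular, $\CC$ has at most countably many isolated points; we call these cycles \emph{rigid}. Also, the holomorphic addition map $\CC\times\CC\to\CC$ is proper. So the irreducible hypersurfaces, taken with multiplicity one, form a Zariski open subset of $\CC$.

We need a consequence of John's ellipsoid theorem \cite{Jo}, and a lemma on discs with a constant independent of the target dimension.

\begin{lem}\label{lem:john}
Let $T$ be a compact spanning subset of a complex vector space of dimension $d$. For a suitable Hermitian norm, $T$ lies in the closed unit ball and contains at least $d/4$ unit vectors with mutual distances $\geq1$.
\end{lem}

\begin{proof}
Choose a probability measure $\mu$ on $T$ which maximizes $\det\int yy^*d\mu$, and coordinates in which $\int yy^*d\mu=I/d$. Varying $\mu$ towards a point mass gives $|y|\leq1$ on $T$. Since $\int|y|^2d\mu=1$, we have $|y|=1$ on $\supp\mu$. Take a maximal family $e_1,\dots,e_N\in\supp\mu$ with $|\langle e_i,e_j\rangle|\leq\frac12$ for $i\neq j$. Then $\sum_i|\langle y,e_i\rangle|^2\geq\frac14$ on $\supp\mu$, and integration gives $N/d\geq\frac14$.
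\end{proof}

\begin{lem}\label{lem:disc}
Let $\Psi:\{|\zeta|<r\}\to\C^d$ be holomorphic and $|\Psi(0)-e|\leq\frac18$. With $\lambda$ denoting Lebesgue measure,
$$\int_{\{|\Psi-e|<1/2\}}\big(|\Psi'|^2+r^{-2}\big)\,d\lambda\geq\frac1{64\pi}.$$
\end{lem}

\begin{proof}
Suppose first that $|\Psi-e|>\frac14$ on some circle $|\zeta|=s$. Inside this circle, $\Psi$ maps $\{|\Psi-\Psi(0)|<\frac18\}$ properly into the ball of radius $\frac18$ about $\Psi(0)$. By Lelong's inequality, the image has area at least $\pi/64$.

Otherwise, each circle $|\zeta|=s$ with $r/2<s<r$ either lies in $\{|\Psi-e|<\frac12\}$, or contains an arc in this set whose image has length at least $\frac14$. By the Schwarz inequality, in both cases the integral over the part of the circle in this set is at least $1/(32\pi r)$. Now integrate over $s$.
\end{proof}

\begin{prop}\label{prop:key}
Let $M$ be noncompact. Then some irreducible component of $\CC$ contains two disjoint irreducible hypersurfaces, one of which lies in $\Omega'$.
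\end{prop}

\begin{proof}
\emph{Step 1: Counting.} Apply Lemma \ref{lem:john} to the evaluations at the points of $E_0$ in the dual space $W_m^*$. Evaluation then defines smooth maps
$$\Phi_m:G\setminus K\to W_m^*\cong\C^{d_m},\qquad|\Phi_m|\leq1\ \text{ on }E_0,$$
and $\Phi_m(E_0)$ contains a set $T_m$ of at least $d_m/4$ unit vectors with mutual distances $\geq1$. For every unit vector $\xi$, the function $\langle\Phi_m,\xi\rangle$ belongs to $W_m$ and has norm at most $1$. So Proposition \ref{prop:spaces} holds for the vector valued maps $\Phi_m$ as well.

Cover $\partial\Omega'$ by finitely many coordinate balls $Q_\beta$ whose concentric enlargements satisfy $4Q_\beta\subset\subset G_0\setminus K$. Let $\Psi_{m,\beta}$ be the componentwise Bergman projection of $\Phi_m$ on $4Q_\beta$. Apply H\"ormander's estimate and the interior estimate for $\dq$ to each $\langle\Phi_m,\xi\rangle$. This gives
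$$\sup_{3Q_\beta}|\Psi_{m,\beta}-\Phi_m|\to0.$$
The psh functions $u_{m,\beta}:=\log(1+|\Psi_{m,\beta}|^2)$ therefore lie between $0$ and $Cd_m$ on $3Q_\beta$.

Choose an integrable psh function $\tau_\beta\leq-1$ on $3Q_\beta$ which equals $-\infty$ on all rigid hypersurfaces. A suitably weighted sum of logarithms of their equations will do. The Chern--Levine--Nirenberg inequality \cite[III.3.11]{De} gives
$$\int_{Q_\beta}|\tau_\beta|\,\Delta u_{m,\beta}\,d\lambda
\leq C\|\tau_\beta\|_{L^1(2Q_\beta)}\sup_{2Q_\beta}u_{m,\beta}\leq C'd_m.$$
For fixed $\beta$, the sets $\{|\Psi_{m,\beta}-e|<\frac12\}$, $e\in T_m$, are disjoint. On each of them,
$$|d\Psi_{m,\beta}|^2:=\sum_j\big|\partial\Psi_{m,\beta}/\partial z_j\big|^2\leq C\Delta u_{m,\beta}$$
with an absolute constant $C$. By averaging over $T_m$, we find $e_m\in T_m$ such that the sets $A_{m,\beta}:=Q_\beta\cap\{|\Psi_{m,\beta}-e_m|<\frac12\}$ satisfy
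\begin{equation}\label{eq:count}
\int_{A_{m,\beta}}|\tau_\beta|\,|d\Psi_{m,\beta}|^2\,d\lambda\leq C,\qquad
\lambda(A_{m,\beta})\leq\frac C{d_m}
\end{equation}
for all $\beta$. After passing to a subsequence, the measures
$$\mu_{m,\beta}:=1_{A_{m,\beta}}|d\Psi_{m,\beta}|^2\lambda$$
converge weakly on $Q_\beta$ to measures $\mu_\beta$. Since $|\tau_\beta|$ is lower semicontinuous, $\int|\tau_\beta|\,d\mu_\beta\leq C$. Hence $\mu_\beta$ is finite and gives no mass to rigid hypersurfaces.

\vspace{1mm}
\emph{Step 2: A pseudoconcave limit set.} Let $S$ be the set of all points $x$ such that, along some subsequence, there are $x_m\in E_0$ with
\begin{equation}\label{eq:good}
x_m\to x,\qquad|\Phi_m(x_m)-e_m|\to0.
\end{equation}
The set $S$ is compact and nonempty, and $S\subset\partial\Omega'$ by Proposition \ref{prop:spaces}(2). The functions $h_m:=\langle\Phi_m,e_m\rangle$ satisfy
\begin{equation}\label{eq:peak}
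|\Phi_m-e_m|^2\leq2-2\re h_m\qquad\text{on }E_0.
\end{equation}
Fix $x\in S$ and a subsequence as in \eqref{eq:good}.

Suppose that $x$ is of type (b). Take a Stein neighborhood $U$ of $\pi(x)$ with $\pi^{-1}(U)\subset G\setminus K$. Lemma \ref{lem:approx} gives $\wt h_m\in\OO(U)$ with $\wt h_m\circ\pi-h_m\to0$ locally uniformly. For large $m$, the level set of $\wt h_m$ through $\pi(x_m)$ meets the compact set $L$ of Lemma \ref{lem:barrier}. But $\wt h_m(\pi(x_m))\to1$, whereas $\wt h_m\to0$ on $L$ by Proposition \ref{prop:spaces}(2). This is a contradiction.

So $x$ is of type (a). Let $x\in Q_\beta$, and take a closed ball $Q\subset Q_\beta$ about $x$ near which $E$ is pseudoconcave (Lemma \ref{lem:concave}). Since $\re h_m\leq1$ on $E_0$ and $h_m(x_m)\to1$, we can choose positive numbers $\delta_m\to0$ so that the pluriharmonic functions
$$\sigma_m:=\delta_m^{-1}\re\big\langle\Psi_{m,\beta}-\Psi_{m,\beta}(x_m),e_m\big\rangle$$
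satisfy $\sigma_m\leq\delta_m$ on $E\cap Q$. By \eqref{eq:peak}, for every $R>0$,
\begin{equation}\label{eq:near}
|\Phi_m-e_m|\to0\quad\text{uniformly on }E\cap Q\cap\{\sigma_m\geq-R\}.
\end{equation}

Suppose that an $(n-1)$-convex function $\psi$ has a local maximum on $S$ at $x$. After subtracting a small multiple of $|z-x|^2$ and shrinking $Q$, we have $\psi<\psi(x)$ on $S\cap\partial Q$. The function $\sigma_m+\psi$ attains its maximum over $E\cap Q$ at a point $y_m\in\partial Q$. Thus $\sigma_m(y_m)+\psi(y_m)\geq\psi(x_m)$. It follows that $\sigma_m(y_m)$ is bounded below and that $\psi(y_m)\geq\psi(x_m)-\delta_m$. By \eqref{eq:near}, a cluster point $y$ of the $y_m$ lies in $S\cap\partial Q$, and $\psi(y)\geq\psi(x)$. This contradiction shows that $S$ is pseudoconcave.

\vspace{1mm}
\emph{Step 3: $S$ is a hypersurface.} Keep the notation of Step 2, and let $\ol\BB(x,3r)\subset Q$. For large $m$, apply Lemma \ref{lem:proj} to $E$ and $\sigma_m$ on $\ol\BB(x_m,r)$, and use \eqref{eq:near}. We obtain a family of lines parallel to one coordinate axis, of measure at least $c_nr^{2n-2}$, each of which contains a point $y\in\ol\BB(x_m,r)$ with $|\Psi_{m,\beta}(y)-e_m|\leq\frac18$. Apply Lemma \ref{lem:disc} to the disc of radius $r$ about $y$ in each line. Fubini's theorem gives
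$$\mu_{m,\beta}\big(\ol\BB(x,3r)\big)+r^{-2}\lambda(A_{m,\beta})\geq\frac{c_n}{64\pi}\,r^{2n-2}.$$
By \eqref{eq:count}, the second term tends to zero. Hence
$$\mu_\beta\big(\ol\BB(x,3r)\big)\geq\frac{c_n}{64\pi}\,r^{2n-2}$$
for every $x\in S\cap Q_\beta$ and all small $r$. By the density theorem \cite[2.10.19]{Fe}, the restriction of $\mathcal H^{2n-2}$ to $S\cap Q_\beta$ is at most $C\mu_\beta$. Lemma \ref{lem:concave} shows that $S$ is a compact hypersurface. None of its irreducible components is rigid, because the $\mu_\beta$ vanish on rigid hypersurfaces.

\vspace{1mm}
\emph{Step 4: Moving the hypersurface into $\Omega'$.} Let $H$ be an irreducible component of $S$. There is a nonconstant holomorphic map $t\mapsto H_t$ from the unit disc to $\CC$ with $H_0=H$. We may assume that all $H_t$ are irreducible hypersurfaces in $G_0\setminus K$. Since $H\subset E$, it suffices to show that some $H_t$ lies in $\Omega'$. Suppose instead that every $H_t$ meets $E_0$.

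Let $\Gamma$ be the graph of this family, $N\to\Gamma$ a resolution, and $q:N\to M$ the induced map. The manifold $N$ is proper over the disc, hence holomorphically convex. Let $\xi_m$ be arbitrary unit vectors. By Lemma \ref{lem:approx}, the functions $\langle\Phi_m,\xi_m\rangle\circ q$ differ from holomorphic ones by $o(1)$, uniformly over $|t|\leq\frac12$. Each $H_t$ is the image of an irreducible compact analytic set in the fibre of $N$ over $t$, and holomorphic functions are constant on that set. As $H_t$ meets $E_0$ and the $\xi_m$ are arbitrary, we obtain
$$|\Phi_m|\leq1+o(1)\qquad\text{on }\bigcup_{|t|\leq1/2}H_t.$$

Choose $x\in H$ which does not lie on every $H_t$. The space $\Gamma$ has pure dimension $n$, and its fibre over $x$ is discrete. So $\Gamma\to M$ is open at $(0,x)$, and the union above is a neighborhood of $x$. Let $x\in Q_\beta$. The maps $\Psi_{m,\beta}$ are uniformly bounded near $x$, and so they are uniformly Lipschitz near $x$ by Cauchy's estimate. Since $x\in S$, the sets $A_{m,\beta}$ contain a fixed ball for infinitely many $m$. This contradicts \eqref{eq:count}.
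\end{proof}

For dense domains, finiteness of cohomology on $M$ replaces the counting.

\begin{prop}\label{prop:dense}
The conclusion of Proposition \ref{prop:key} also holds if $X$ is compact and $\Omega$ is dense but not Zariski open.
\end{prop}

\begin{proof}
Lemma \ref{lem:barrier}, with $Y=U$, excludes points of type (b). So $E=\partial\Omega'$ is pseudoconcave.

Let $b:=\dim H^1(M,\OO)$. For each $k$, there are $g_k\in\mathcal P_{k,b}$ with $[g_k]=1$ and $u_k\in C^\infty(M)$ with $\dq u_k=g_k\dq\chi$. The functions $\chi g_k-u_k$ are holomorphic on $M\setminus K$. If they are all constant, we may normalize them to be zero. Then $(1-\chi)g_k+u_k$ is a holomorphic extension of $g_k$ to $D$. These extensions are moderate by the maximum principle, which contradicts Lemma \ref{lem:noext}. So there is a nonconstant $F\in\OO(M\setminus K)$.

If $F(E)$ were finite, then $E$ would be analytic by Lemma \ref{lem:concave}, and so would $X\setminus\Omega=\pi(E)$. Hence the unbounded component $B_0$ of $\C\setminus F(E)$ has infinitely many boundary points. Choose one of them, $c$, which is a regular value of $F$ on a neighborhood of $E$. By Lemma \ref{lem:cont}, $E$ contains a compact connected component $H$ of $F^{-1}(c)$. Then $F$ restricts to a proper submersion with connected fibres from a neighborhood of $H$ onto a disc about $c$. Its fibres lie in one irreducible component of $\CC$, and those over $B_0$ lie in $\Omega'$.
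\end{proof}

\section{Families of Compact Hypersurfaces}\label{sec:families}

\begin{lem}\label{lem:family}
Let $\mathcal B$ be an irreducible component of $\CC$ which contains two disjoint irreducible hypersurfaces. Then $\mathcal B$ is a curve, and the union $U$ of the supports of its members is open in $M$. These supports are connected, and they are the fibres of a proper holomorphic surjection $p$ from $U$ onto the normalization $B$ of $\mathcal B$.
\end{lem}

\begin{proof}
By Remmert's theorem, the pairs of members which meet form an analytic subset of $\mathcal B\times\mathcal B$. It is a proper subset, hence nowhere dense. If two distinct irreducible hypersurfaces meet, then so do all nearby pairs of cycles. Indeed, their local equations have an isolated common zero on a suitable $2$-plane, and such a zero persists under perturbation. So distinct irreducible members of $\mathcal B$ are disjoint. The graph over the Zariski open set of irreducible members thus injects into $M$, and $\dim\mathcal B=1$.

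Let $\Gamma\subset B\times M$ be the graph over $B$. It has pure dimension $n$. No point lies on all members, so $\Gamma\to M$ has discrete fibres and is open. Outside countably many hypersurfaces, a point of $M$ has at most one preimage. By openness the map is injective, and hence biholomorphic onto $U$. This defines $p$. Its general fibre is connected, so all fibres are connected by Stein factorization.
\end{proof}

The volumes of these fibres are not controlled by a K\"ahler class. We use a Gauduchon metric \cite{Ga}, for which they are harmonic in the parameter. For related uses of $\partial\dq$-closed forms, see \cite{Iv}.

\begin{prop}\label{prop:global}
Let $p:U\to B$ be as in Lemma \ref{lem:family}, and let $\Omega$ be an admissible domain such that $\Omega'$ contains a fibre of $p$. Then $\Omega'\subset U$. If $B':=p(\Omega')$, then $p^{-1}(B')\subset\ol{\Omega'}$, and the fibres over regular values in $B'$ lie in $\Omega'$. Moreover, no point of $\partial\Omega$ is of type \textup{(b)}.
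\end{prop}

\begin{proof}
Let $U'$ be the component of $U\cap\Omega'$ containing the given fibre, and define for now $B':=p(U')$. The critical values of $p$ form a closed discrete set $\Sigma$. We first note:
\begin{itemize}
\item[$(**)$] A point of $\partial\Omega'$ which is a limit of points of fibres contained in $\Omega'$ is not of type (b).
\end{itemize}
Indeed, these fibres form an open family, and all but countably many of them project to irreducible hypersurfaces in $\Omega$. So Lemma \ref{lem:barrier} applies.

Let $B_0$ be a component of the nonempty open set of those $t\in B'\setminus\Sigma$ whose fibre lies in $\Omega'$. Suppose that $B_0$ has a boundary point $t\in B'\setminus\Sigma$. The connected manifold $p^{-1}(t)$ meets both $\Omega'$ and $E$, so it contains a point of $E$ in the closure of $p^{-1}(t)\cap\Omega'$. This point is of type (a) by $(**)$, and Lemma \ref{lem:cont} gives a contradiction. Hence $B_0=B'\setminus\Sigma$. Since $p$ is open, all fibres over $\ol{B'}$ lie in $\ol{\Omega'}$.

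It remains to prove that $Z:=\Omega'\setminus U'$ is empty; the last assertion then follows from $(**)$.

\vspace{1mm}
There is a Hermitian form $\omega$ on $M$ with $\partial\dq\omega^{n-1}=0$ near $\ol{\Omega'}$. For compact $M$, this is Gauduchon's theorem. Otherwise, take any Hermitian form $\omega_0$ and a smoothly bounded relatively compact domain containing $\ol{\Omega'}$. The elliptic operator $u\mapsto i\partial\dq u\wedge\omega_0^{n-1}/\omega_0^n$ has no term of order zero, so it has a positive Green function on this domain. Fixing the pole outside $\ol{\Omega'}$, we obtain a positive solution $\rho$ of the adjoint equation near $\ol{\Omega'}$. There we put $\omega=\rho^{1/(n-1)}\omega_0$.

Let $V(t)$ be the integral of $\omega^{n-1}$ over the cycle given by $t\in B$. The function $V$ is continuous. By integration along the fibres, it is harmonic on $B'$ outside a discrete set, hence on all of $B'$. The sets $\ol{B'}\cap\{V\leq c\}$ are compact. As $p$ is proper, it follows that $V\circ p\to\infty$ at every point of $\Omega'\cap\partial U'$. Thus $-V\circ p$, extended by $-\infty$ on $Z$, is psh on $\Omega'$. So $Z$ is closed in $\Omega'$ and pluripolar.

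Suppose that $z\in Z$. Choose a small holomorphic disc $\Delta$ about $z$ which meets $Z$ in a polar set and whose boundary avoids $Z$. Put $c_0:=\max_{\partial\Delta}V\circ p$, and let $R\subset B$ be a component of $\{V>c_0\}$ which meets $p(\Delta\setminus Z)$. The map
$$p:(\Delta\setminus Z)\cap p^{-1}(R)\to R$$
is proper and open, hence surjective. So $R\subset B'$, the boundary $\partial R$ is compact, and $V:R\to(c_0,\infty)$ is proper, harmonic and surjective. By Stokes' theorem, the flux
$$\gamma:=\int_{R\cap\{V=s\}}d^cV>0$$
does not depend on the regular value $s>c_0$.

On $M\setminus p^{-1}(\partial R)$, define $u:=-V\circ p$ on $p^{-1}(R)$ and $u:=-\infty$ elsewhere. Compactness of the sublevel sets of $V$ shows again that $u$ is continuous with values in $[-\infty,\infty)$. It is psh on the component $O$ which contains $p^{-1}(R)$. In particular, $p^{-1}(R)$ is dense in $O$. Hence $O\subset\ol{\Omega'}$ and $O\cap U=p^{-1}(R)$. Since $\partial O\subset p^{-1}(\partial R)$, we have $u\to-c_0$ at $\partial O$. So $\{u\leq-c_0-1\}$ is compact in $O$.

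Take a smooth convex function $\theta$ with $\theta(s)=0$ for $s\leq-1$ and $\theta(s)=s$ for $s\geq1$. For $c\geq c_0+2$, the functions $u_c:=\theta(u+c)-c$ are smooth on $O$ and equal to $u$ outside that compact set. Since $\partial\dq\omega^{n-1}=0$, the finite number $\int_Odd^cu_c\wedge\omega^{n-1}$ does not depend on $c$. On the other hand,
$$\int_Odd^cu_c\wedge\omega^{n-1}=\int_RV\,\theta''(c-V)\,dV\wedge d^cV\geq(c-1)\gamma.$$
Letting $c\to\infty$ gives a contradiction. Hence $Z=\emptyset$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:domain}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ maps properly onto a Riemann surface, then after Stein factorization the map $p$ has connected fibres. For a coordinate disc $\Delta$, take $D=p^{-1}(\Delta)$ and $K=p^{-1}(0)$. Then $D\setminus K$ is connected, and $1/p$ does not extend to $D$.

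Conversely, let $f\in\OO(D\setminus K)$ violate the Hartogs property. Let $\Omega_j$ be the component of $\{\varphi<j\}$ containing a fixed point. These domains exhaust $X$, and for large $j$ they contain $K$.

They are also admissible for large $j$. Indeed, let $x\in\partial\Omega_j$, so that $\varphi(x)=j$. If one of the $(n-1)$-convex pieces of $\varphi$ equals $j$ at $x$, then $x$ is of type (b). Otherwise, $\varphi$ is psh near $x$. Then $x$ is of type (a), because sublevel sets of continuous psh functions on Stein spaces are Stein \cite{Na}.

Apply Proposition \ref{prop:key} to one such domain $\Omega_{j_0}$. Lemma \ref{lem:family} gives a proper map $p:U\to B$ with a fibre in $\pi^{-1}(\Omega_{j_0})$. By Proposition \ref{prop:global}, $U$ contains $\pi^{-1}(\Omega_j)$ for all $j\geq j_0$. So $U=M$, and $B$ is noncompact. Therefore $p$ is constant on the fibres of $\pi$, which are compact and connected. By normality, it descends to a proper holomorphic surjection $X\to B$.
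\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
If (ii) holds, the construction above, with a disc avoiding $p(\widehat\Omega\setminus\Omega)$, shows that (i) fails.

Suppose that (i) fails. If $\Omega$ is not dense, we remove a point outside $\ol\Omega$ to make $X$ noncompact, and apply Proposition \ref{prop:key}. If $\Omega$ is dense, then $X$ is compact, and Proposition \ref{prop:dense} applies. In both cases, Lemma \ref{lem:family} and Proposition \ref{prop:global} give a proper surjection $p:p^{-1}(B')\to B'$ with connected fibres and
$$\Omega'\subset p^{-1}(B')\subset\ol{\Omega'}.$$
The set $E\cap p^{-1}(B')$ lies over the critical values of $p$.

The surface $B'$ is noncompact. Otherwise $p^{-1}(B')=M$, and $E$ lies in finitely many fibres. Since there are no points of type (b), Lemma \ref{lem:concave} would make $E$ analytic, so that $\Omega$ would be Zariski open in the compact space $X$.

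Let $Y$ be a fibre of $\pi$ which meets $p^{-1}(B')$. Either $Y\subset\Omega'$ or $Y\subset E$. In the second case, $Y$ meets only critical fibres of $p$ over $B'$, and its intersection with each of them is open and closed in $Y$. So in both cases $Y\subset p^{-1}(B')$, and $p$ is constant on $Y$. Thus $\widehat\Omega:=\pi(p^{-1}(B'))$ is open, and $p$ descends to a map on $\widehat\Omega$ as required in (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A domain with a boundary point of type (b) is not dense, by Lemma \ref{lem:barrier}. If the Hartogs property failed on it, the preceding proof and the last assertion of Proposition \ref{prop:global} would give a contradiction. If the Levi form of a $C^2$ boundary $\{\rho=0\}$ has a positive eigenvalue at $x$, then $e^{A\rho}-1$ is $(n-1)$-convex near $x$ for large $A$. So $x$ is of type (b), and (1) follows.

In (2), all boundary points of the domains $\Omega_j$ are of type (b) for large $j$. The same contradiction then arises in the proof of Theorem \ref{thm:main}.
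\end{proof}

\section{Remarks on the Hypotheses}\label{sec:remarks}

\emph{Zariski open domains.} The complement of a point in $\PP^n$ is a locally Stein domain in the blow-up of that point. Affine coordinates do not extend across a hyperplane missing the point, so (i) fails. Any two compact hypersurfaces meet, so (ii) fails too. Thus the exception in Theorem \ref{thm:domain} cannot be dropped. For complements of nef divisors in projective manifolds, the alternative was proved by Feklistov \cite{Fk2}.

\vspace{2mm}
\emph{The set $\widehat\Omega$.} Blow up a point of $\C\times\PP^1$ over $0$, and let $\Omega$ be the part over the unit disc with the exceptional curve removed. Then $\Omega$ is locally Stein and falls under (ii), but its projection to the disc is not proper.

\vspace{2mm}
\emph{Weaker convexity.} For $n\geq3$, it is not enough in Theorem \ref{thm:main} that the Levi form of $\varphi$ have two nonnegative eigenvalues. On $(\PP^2\setminus\{[1:0:0]\})\times\PP^{n-2}$, the exhaustion function $|z_0|^2/(|z_1|^2+|z_2|^2)$ has this property. All holomorphic functions on this manifold are constant, so it has no proper map onto a Riemann surface. Yet $z_1/z_0$ does not extend across the compact set $\{z_0=0\}$.

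\vspace{2mm}
\emph{Cohomology.} Write the points of $\PP^3$ as $[z':z'']$ with $z',z''\in\C^2$, and let $X$ be the complement of the lines $\{z'=0\}$ and $\{z''=0\}$. The maximum of the $2$-convex functions $|z'|^2/|z''|^2$ and $|z''|^2/|z'|^2$ exhausts $X$, so Corollary \ref{cor:main} applies. But $X$ has two ends, so $H^1_{cpt}(X,\OO)\neq0$. Our results therefore do not come from the vanishing theorems used in \cite{Ru,CR,NR}. Conversely, we do not recover those vanishing theorems, nor the extension theorem of \cite{CR} under its purely cohomological hypothesis.

\vspace{2mm}
\emph{Meromorphic functions.} The theorem of Merker and Porten also holds for meromorphic functions, but Theorem \ref{thm:main} does not. Let $X$ be the total space of a flat unitary line bundle $L$ of infinite order over an elliptic curve, and $w$ the tautological section. Then $|w|^2$ is a psh exhaustion and $\OO(X)=\C$, so $X$ has the Hartogs property. Choose nonzero meromorphic sections $s_k$ of $L^k$ with at most a simple pole at one fixed point. If $\varepsilon_k>0$ decrease fast enough, then $\sum_k\varepsilon_ks_kw^{-k}$ is meromorphic outside the zero section and has an essential singularity along it.

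\end{document}
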